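\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{algo}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}

\title{Exactly Optimal Sequential Design of a Binary Instrument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best design for an encouragement experiment depends on unknown compliance
rates, and the usual variance approximations fail when those rates are small. We
show that one stopping rule removes both difficulties. In each group, sample until
the number of treated subjects in the nudged arm exceeds that in the other arm by a
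preset amount. The Wald estimator of any fixed weighted sum of local average
treatment effects (LATEs) is then exactly unbiased, with finite variance. Under
homoscedasticity, its variance times its expected sample size equals a lower bound
for all unbiased sequential procedures, including those tuned to the true
compliance rates. The equality holds in finite samples and at every instrument
strength, and the design never estimates compliance. With arbitrary covariates and
convex constraints, a variant attains the efficiency bound of any chosen design up
to a factor $1+O(1/n)$, where $n$ counts subjects, however weak the instrument. We
also find the cost of using few stages. For the average effect over a population of
sites in which inverse compliance has bounded mean, the minimax squared error of
$r$-stage designs is $n^{-1+1/(2^{r+1}-1)}$ up to logarithms. A pilot followed by a
main study is thus limited to $n^{-6/7}$, while our rule attains $n^{-1}$.
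\end{abstract}

\section{Introduction}
This paper concerns experiments in which subjects can be nudged toward a treatment
but cannot be made to take it. A hospital may recommend intensive care and let the
physician overrule the recommendation. A platform may advertise a feature that users
are free to ignore. The precision of such an experiment is governed by the
compliance rate, which is rarely known in advance.

This creates two problems. First, the best allocation of subjects depends on
compliance, because a group that seldom follows the nudge needs a larger sample.
Second, low compliance makes the nudge a weak instrument. The Wald estimator is then
a ratio with a noisy denominator, and its asymptotic variance is a poor guide to its
behavior. With a fixed sample, no unbiased estimator exists when the first stage is
unrestricted (Hirano and Porter, 2015). In the Gaussian model with one instrument of
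known sign, there is exactly one, and its variance is infinite (Andrews and
Armstrong, 2017).

Morrison, Nguyen, Chen, Baiocchi and Owen (2025) address the first problem in a
partially linear model. They estimate compliance in a pilot study and then minimize
a convex approximation to an oracle variance, subject to constraints. They leave
open how to optimize a multi-stage strategy that learns about compliance as the
experiment runs.

We study that question, and we find that its answer also resolves the second
problem. The idea is to fix the denominator of the Wald estimator and let the sample
size be random. There is then no random division. Moreover, the expected sample size
in a group is inversely proportional to its compliance rate, which is just what the
optimal allocation requires. Our results are as follows.
\begin{enumerate}
\item We bound the variance times the expected sample size from below, over all
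unbiased sequential procedures (Theorem~\ref{thm:lower}).
\item For a weighted sum of group LATEs with homoscedastic errors, a single
procedure attains this bound \emph{exactly, for every vector of compliance rates}
(Theorem~\ref{thm:exact}). This is a Gauss--Markov theorem for instrumental
variables in which the design is optimized too.
\item With general covariates and constraints, the convex design criterion is
attained in finite samples, up to an error that depends on the number of subjects
and not on instrument strength (Theorem~\ref{thm:general} and
Corollary~\ref{cor:pilot}).
\item With many sites, no bounded number of stages can match the sequential rule. We
find the minimax exponent for each number of stages, over all estimators, biased or
not (Theorem~\ref{thm:stages}).
\end{enumerate}

Adaptive design for efficiency goes back at least to Hahn, Hirano and Karlan (2011).
Armstrong (2022) and Li and Simchi-Levi (2026) give efficiency bounds for sequential
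assignment. Theorem~\ref{thm:lower} combines the average propensity argument of the
latter with the sequential information inequality of Wolfowitz (1947) and the
duality of Elfving (1952). Chandak et al.\ (2023) and Chavez (2026) design
instruments for other targets. The closest work is that of Oprescu, Cho and Kallus
(2025), whose adaptive instrument design is asymptotically efficient when the
estimated compliance is bounded away from zero and nuisance estimates converge
quickly enough. To our knowledge, no earlier design with noncompliance attains an
efficiency bound in finite samples or under weak instruments.

Our tools have a long history. The stopping rule extends inverse sampling (Haldane,
1945), which DeGroot (1959) showed to be efficient for the reciprocal of a binomial
probability. Allocation without estimation also occurs in the play-the-winner rule
(Zelen, 1969). Moka, Kroese and Juneja (2019) give unbiased estimators of a
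reciprocal mean with a different randomization. Gains from adaptive sampling are
known for populations of coins (Lee and Valiant, 2021) and for nested expectations
(Giles and Haji-Ali, 2019; see also arXiv:2612.50848). The proof of
Theorem~\ref{thm:stages} uses the multilevel idea of Giles and Haji-Ali, Chebyshev
moment matching as in Wu and Yang (2019), and a grid like that used for batched
bandits by Perchet et al.\ (2016).

Section~\ref{sec:setup} gives the model. Section~\ref{sec:method} presents the
procedures and theorems, and Section~\ref{sec:example} works through a small triage
example. Section~\ref{sec:discussion} discusses limitations. All proofs are in
Appendix~\ref{sec:proofs}.

\section{Setup}\label{sec:setup}
Subjects are recruited from groups $k=1,\dots,K$. A subject from group $k$ is an
independent draw of $(X,W(0),W(1),Y(0),Y(1))$ from an unknown law $P_k$. Here $X$ is
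a covariate vector, $W(z)\in\{0,1\}$ is the treatment taken under nudge status $z$,
and $Y(w)\in[0,1]$ is the response under treatment $w$. We see $X$, randomize the
nudge $Z$, and observe $W=W(Z)$ and $Y=Y(W)$.

\begin{assumption}\label{as:iv}
(No defiers, some compliers) In each group, $W(1)\ge W(0)$ and
$\pi_k=P_k(W(1)>W(0))>0$.
\end{assumption}

We assume no lower bound on $\pi_k$. Let
$\tau_k=\E_k[Y(1)-Y(0)\mid W(1)>W(0)]$ be the LATE in group $k$. As in Imbens and
Angrist (1994),
\begin{equation}\label{eq:iv}
\E_k[W(1)-W(0)]=\pi_k,\qquad \E_k[Y(W(1))-Y(W(0))]=\pi_k\tau_k .
\end{equation}

The model consists of all $P=(P_1,\dots,P_K)$ that satisfy Assumption~\ref{as:iv}
and have $\tau_k=v_k^\top\gamma$ for some $\gamma\in\R^d$. The vectors $v_k$ are
known and span $\R^d$. The target is $\theta=c^\top\gamma$ for a known $c\neq0$.
Equivalently,
\[
\theta=\sum_k u_k\tau_k\quad\text{for any }
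u\in\cU=\Bigl\{u\in\R^K:\sum_k u_kv_k=c\Bigr\}.
\]
We call the model \emph{saturated} if $d=K$. It then places no restriction on the
effects, and $\cU$ is a single point. Three cases are of interest.
\begin{enumerate}
\item If $K=1$, subjects arrive from one population and the target is its LATE.
\item If the model is saturated and the $u_k$ are population shares, then $\theta$
is the average of the group LATEs. This is the average treatment effect when
compliers are representative within groups (Wang and Tchetgen Tchetgen, 2018).
\item If the groups are covariate values $v_k$, we obtain the linear treatment
effect and the $C$-optimality problem of Morrison et al.\ (2025), with an arbitrary
baseline.
\end{enumerate}

At step $i$, a \emph{procedure} uses the past data and auxiliary randomness to choose
a group $k_i$ and a function $e_i$ with values in $[0,1]$. It recruits a subject from
that group and nudges them with probability $e_i(X_i)$. At a stopping time $N$ it
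reports $\hat\theta$. Its average nudge propensity in group $k$ is
\[
\bar e_k(x)=\frac{\E\sum_{i\le N}1\{k_i=k\}\,e_i(x)}{\E\sum_{i\le N}1\{k_i=k\}} .
\]
Constraints are given by nonempty convex sets $\cE_k$ of functions with values in
$[\kappa,1-\kappa]$, where $\kappa>0$. These can encode budget, monotonicity and
gain constraints. A procedure is \emph{feasible} if $\bar e_k\in\cE_k$ for each
group that it samples. If $\cE_k$ is closed in $L^2$, it is enough that every $e_i$
used in group $k$ lies in $\cE_k$.

\section{Methodology}\label{sec:method}
We compare procedures by $\Var(\hat\theta)\,\E N$. This is the finite sample
counterpart of the asymptotic variance.

\subsection{A bound for all sequential designs}
Within group $k$, let $\mu_z(x)$ and $\sigma_z^2(x)$ be the mean and variance of
$Y-\tau_kW$ given $X=x$ and $Z=z$. Define
\begin{equation}\label{eq:s}
s_k^2(e)=\E_k\left[\frac{\sigma_1^2(X)}{e(X)}+\frac{\sigma_0^2(X)}{1-e(X)}
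+\bigl(\mu_1(X)-\mu_0(X)\bigr)^2\right],\qquad s_k=\inf_{e\in\cE_k}s_k(e).
\end{equation}
The function $s_k^2(e)$ is convex in $e$, and $s_k^2(e)/\pi_k^2$ is the
semiparametric efficiency bound for $\tau_k$ (Fr\"olich, 2007).

\begin{theorem}\label{thm:lower}
Fix $P$ in the model, and consider a procedure that meets these conditions:
\begin{enumerate}
\item Under every law in the model, it stops almost surely and is unbiased for
$\theta$.
\item Its variance is bounded on a neighborhood of $P$, in total variation distance
between the laws of $(X,W,Y)$ under each nudge status.
\item Under $P$, it is feasible and $\E N<\infty$.
\end{enumerate}
Suppose also that $P$ is interior, meaning that for some $a>0$ and all $k$, we have
$P_k(\text{complier}\mid X,Z,W,Y)\ge a$ whenever $W=Z$. Then
\begin{equation}\label{eq:bound}
\Var_P(\hat\theta)\,\E_PN\ \ge\ V^*(P):=\min_{u\in\cU}
\left(\sum_k\frac{|u_k|s_k}{\pi_k}\right)^2 .
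\end{equation}
\end{theorem}

The procedure may be tuned to $P$, so the bound applies to an experimenter who
knows the compliance rates when planning the study. It differs from the criterion of
Morrison et al.\ (2025), which describes an oracle regression whose offset depends on
$\gamma$ and which can stay bounded as compliance vanishes.

\subsection{Attaining the bound exactly}
Recruit subjects from group $k$ in pairs, and nudge one member of each pair. Let $A$
and $B$ be the differences in $Y$ and in $W$ between the nudged member and the other.

\begin{algo}\label{alg:pairs}
Choose $u\in\cU$ and a positive integer $b_k$ for each group with $u_k\ne0$. In each
such group, recruit pairs until the sum of the $B$'s first equals $b_k$. Let $T_k$
be the sum of the $A$'s at that time. Report $\hat\theta=\sum_ku_kT_k/b_k$.
\end{algo}

The ratio $T_k/b_k$ is the ordinary Wald estimator. The stopping rule uses only
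nudges and treatment statuses, so the responses may arrive long afterward. Sums over
$k$ below omit groups with $u_k=0$.

\begin{theorem}\label{thm:exact}
(a) For every $P$ in the model, Algorithm~\ref{alg:pairs} satisfies
\[
\E\hat\theta=\theta,\qquad
\Var(\hat\theta)=\sum_k\frac{u_k^2\Var_k(A-\tau_kB)}{b_k\pi_k},\qquad
\E N=2\sum_k\frac{b_k}{\pi_k}.
\]
(b) Suppose that (i) there are no covariates within groups and $1/2\in\cE_k$,
(ii) $\sigma_z^2=\sigma^2$ in all groups and both arms, and (iii)
$b_k=\lambda|u_k|$ for some $\lambda>0$. Then the procedure is feasible and
\[
\Var(\hat\theta)\,\E N=4\sigma^2\left(\sum_k\frac{|u_k|}{\pi_k}\right)^2 .
\]
In the saturated model, this equals $V^*(P)$ for all
$(\pi_1,\dots,\pi_K)\in(0,1]^K$. In an unsaturated model, it equals $V^*(P)$ when
$u$ attains the minimum in \eqref{eq:bound}.
\end{theorem}

In the partially linear model $Y=f(X)+WX^\top\gamma+\varepsilon$, condition (ii) says
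that $\Var(\varepsilon\mid X,Z)$ is constant. If (iii) cannot be met with integers,
taking $b_k=\lceil\lambda|u_k|\rceil$ inflates the product by at most
$\max_kb_k/(\lambda|u_k|)$.

An experimenter who knew compliance would take sample sizes proportional to
$|u_k|/\pi_k$. Under that allocation, the expected number of additional treatments
induced in group $k$ is proportional to $|u_k|$, which involves no unknowns.
Algorithm~\ref{alg:pairs} sets its quotas on this scale. The open-ended sample size
is essential: no procedure with bounded $N$ is unbiased, even when $K=1$
(Appendix~\ref{ssec:family}).

\subsection{Covariates and constraints}
We now allow any covariates and any propensity $e\in\cE_k$. Choose predictions
$m_z^Y(x)$ and $m_z^W(x)$ in $[0,1]$ for $Y$ and $W$. They need not be correct. For a
single subject, redefine
\[
A=m_1^Y(X)-m_0^Y(X)+\frac{Z(Y-m_1^Y(X))}{e(X)}-\frac{(1-Z)(Y-m_0^Y(X))}{1-e(X)},
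\]
and define $B$ in the same way from $W$ and $m^W$. Then $\E_kA=\pi_k\tau_k$,
$\E_kB=\pi_k$ and $|B|\le\Lambda:=1+1/\kappa$. With
$\Delta_z=m_z^Y-\tau_km_z^W-\mu_z$, we have
\begin{equation}\label{eq:stilde}
\tilde s_k^2:=\Var_k(A-\tau_kB)=s_k^2(e)+
\E_k\left[e(1-e)\left(\frac{\Delta_1}{e}+\frac{\Delta_0}{1-e}\right)^2\right].
\end{equation}
The sum of the $B$'s can now overshoot its quota. We prevent this by rounding the
last few steps.

\begin{algo}\label{alg:general}
Choose $u\in\cU$ and real numbers $b_k>0$. In each group with $u_k\neq0$, start from
$G=b_k$ and $T_k=0$, and repeat the following until $G=0$.
\begin{enumerate}
\item Recruit a subject, nudge with probability $e(X)$, and compute $(A,B)$.
\item If $G\ge\Lambda$, set $w=1$ and $\tilde B=B$. Otherwise set $w=G/\Lambda$ and
draw $\tilde B=\pm\Lambda$ with probabilities $(1\pm B/\Lambda)/2$.
\item Replace $G$ by $G-w\tilde B$ and $T_k$ by $T_k+wA$.
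\end{enumerate}
Report $\hat\theta=\sum_ku_kT_k/b_k$.
\end{algo}

\begin{theorem}\label{thm:general}
Let $n_k=b_k/\pi_k$. For every $P$ in the model, Algorithm~\ref{alg:general} is
feasible and unbiased, and
\[
\Var(\hat\theta)\le\sum_k\frac{u_k^2(\tilde s_k^2+2\Lambda^2/n_k)}{b_k\pi_k},
\qquad \E N\le\sum_k(n_k+2).
\]
In particular, if $b_k=\lambda|u_k|\tilde s_k>0$, then
\[
\Var(\hat\theta)\,\E N\le\left(\sum_k\frac{|u_k|\tilde s_k}{\pi_k}\right)^2
\left(1+\frac{2\Lambda^2}{\min_kn_k\tilde s_k^2}\right)
\left(1+\frac2{\min_kn_k}\right).
\]
\end{theorem}

The usual approximation to the variance of a Wald estimator needs $n_k\pi_k^2$ to be
large. Theorem~\ref{thm:general} needs only $n_k$ to be large, and $n_k\pi_k^2$ may
tend to zero. Together with Theorem~\ref{thm:lower}, it shows that minimizing
\eqref{eq:s} is the right design problem for unbiased estimation at every instrument
strength.

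The best choices of $e$ and $m$ depend on $P$, although poor choices never cause
bias. For the LATE under pointwise constraints, they can be learned from a pilot
whose required accuracy does not depend on the compliance rate.

\begin{corollary}\label{cor:pilot}
Let $K=1$, $\theta=\tau$, and $\cE=\{e:e_-(x)\le e(x)\le e_+(x)\}$. Suppose that an
independent pilot supplies the following, for some $\eta\in(0,1]$:
\begin{enumerate}
\item Estimates in $[0,1]$ of the conditional means of $Y$, $W$, $Y^2$ and $YW$ given
$X$ and $Z=z$, each with $L^2$ error at most $\eta$.
\item Estimates of $\pi$ and $\pi\tau$, each with error at most $\eta$.
\end{enumerate}
Then $e$ and $m$ can be chosen from these estimates and $\eta$ so that, given the
pilot, Algorithm~\ref{alg:general} with any $b\ge1$ satisfies
\[
\pi^2\,\Var(\hat\theta)\,\E N\le\pi^2V^*(P)+C\bigl(\sqrt\eta+1/n\bigr).
\]
Here $n=b/\pi$, and $C$ depends only on $\kappa$.
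\end{corollary}

\subsection{How many stages are needed?}
We next ask whether a pilot and a main study, or a few more stages, could do as well
as the sequential rule. Consider a multisite trial. The groups are now sites, whose
laws $P_1,P_2,\dots$ are drawn IID from an unknown distribution $Q$ on laws that
satisfy Assumption~\ref{as:iv}. The target is the average site effect
$\theta=\E_Q\tau$. In view of \eqref{eq:bound}, the natural class is
\[
\mathcal Q_M=\{Q:\E_Q[1/\pi]\le M\}.
\]
An experimenter who knew each site's compliance could attain squared error $O(1/n)$
on this class in one stage. It would suffice to take $\lceil1/\pi\rceil$ pairs per
site and divide the mean of $A$ by $\pi$.

An \emph{$r$-stage design} decides before each of $r$ stages how many subjects to
recruit at each site, using the earlier stages and auxiliary randomness. It may
assign nudges in any way. Let $\cR_r(n)$ be the infimum of
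$\sup_{Q\in\mathcal Q_M}\E_Q(\hat\theta-\theta)^2$ over all estimators and all
$r$-stage designs with $\E_QN\le n$ on $\mathcal Q_M$.

\begin{theorem}\label{thm:stages}
Fix $M\ge3$. There are $C$ and $n_*$, depending only on $M$, such that the following
hold for $n\ge n_*$.

(a) Run Algorithm~\ref{alg:pairs} with $b_k=1$ and equal weights on
$\lfloor n/(2M)\rfloor$ sites. For all $Q\in\mathcal Q_M$, this is unbiased, has
$\E N\le n$, and has variance at most $4M(2M+1)/n$.

(b) For every integer $1\le r\le\log n$,
\[
\frac{1}{C(\log n)^{6}}\;n^{-1+\frac1{2^{r+1}-1}}\ \le\ \cR_r(n)\ \le\
C(\log n)^6\;n^{-1+\frac1{2^{r+1}-1}} .
\]
\end{theorem}

One, two and three stages give the rates $n^{-2/3}$, $n^{-6/7}$ and $n^{-14/15}$.
To reach $1/n$ up to logarithmic factors, $(1+o(1))\log_2\log n$ stages are necessary
and sufficient. The obstacle is that a site with compliance $\pi$ reveals its effect
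only after about $\pi^{-2}$ subjects. Such sites must be found by screening, and each
stage can refine the screen only so far.

\section{Triage example}\label{sec:example}
In the emergency department simulation of Morrison et al.\ (2025), compliance is
about $0.1$ at the extremes of a risk score and about $0.8$ in the middle. Consider a
stylized version with three risk groups, population shares $u=(0.1,0.8,0.1)$,
compliance rates $(0.1,0.8,0.1)$, and a common error variance $\sigma^2$.

The quotas $b=(10,80,10)$ use only the population shares. By
Theorem~\ref{thm:exact}, each group receives $100$ pairs on average, and $\hat\theta$
is unbiased with variance exactly $0.06\sigma^2$. Thus
$\Var(\hat\theta)\,\E N=36\sigma^2=V^*(P)$. Fixed sample sizes proportional to the
shares give the asymptotic value $4\sigma^2\sum_ku_k/\pi_k^2=85\sigma^2$.

The instrument in this example is weak by conventional standards. If the treatment
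rates in the low risk group are $0.05$ and $0.15$, then $\Var(B)=0.175$, and the
concentration parameter $b\pi/\Var(B)$ is only $5.7$.

\section{Discussion}\label{sec:discussion}
Our designs move the uncertainty caused by a weak instrument from the estimator to
the sample size. By Wald's second identity, the squared coefficient of variation of a
group's sample size in Algorithm~\ref{alg:pairs} is the reciprocal of its
concentration parameter. The coefficient of variation is $0.42$ in the low risk group
above. Budgets are therefore met in expectation, and a hard cap on $N$ would bring
back some bias. Treatment statuses must also be observed promptly.

Some inputs still have to be learned outside the setting of the exact result. In an
unsaturated model, the best $u$ depends on compliance. With heteroscedastic errors,
the best quotas and propensities can depend on the effects $\tau_k$. Choosing these
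inputs from a pilot preserves exact unbiasedness, but we have proved that this is
efficient uniformly in instrument strength only in the case of
Corollary~\ref{cor:pilot}. We have not treated confidence intervals, and we have not
optimized the logarithmic factors in Theorem~\ref{thm:stages}.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Andrews, I. and Armstrong, T. B. (2017). Unbiased instrumental variables estimation under known first-stage sign. \emph{Quantitative Economics}.

Armstrong, T. B. (2022). Asymptotic efficiency bounds for a class of experimental designs. Preprint.

Chandak, Y., Shankar, S., Syrgkanis, V. and Brunskill, E. (2023). Adaptive instrument design for indirect experiments. Preprint.

Chavez, C. (2026). Designing encouragement experiments under partial identification. arXiv:2612.27973.

DeGroot, M. H. (1959). Unbiased sequential estimation for binomial populations. \emph{Ann. Math. Statist.}

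Elfving, G. (1952). Optimum allocation in linear regression theory. \emph{Ann. Math. Statist.}

Fr\"olich, M. (2007). Nonparametric IV estimation of local average treatment effects with covariates. \emph{J. Econometrics}.

Giles, M. B. and Haji-Ali, A.-L. (2019). Multilevel nested simulation for efficient risk estimation. \emph{SIAM/ASA J. Uncertainty Quantification}.

Hahn, J., Hirano, K. and Karlan, D. (2011). Adaptive experimental design using the propensity score. \emph{J. Bus. Econom. Statist.}

Haldane, J. B. S. (1945). On a method of estimating frequencies. \emph{Biometrika}.

Hirano, K. and Porter, J. R. (2015). Location properties of point estimators in linear instrumental variables and related models. \emph{Econometric Reviews}.

Imbens, G. W. and Angrist, J. D. (1994). Identification and estimation of local average treatment effects. \emph{Econometrica}.

Kitagawa, T. (2015). A test for instrument validity. \emph{Econometrica}.

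Lee, J. C. H. and Valiant, P. (2021). Uncertainty about uncertainty: optimal adaptive algorithms for estimating mixtures of unknown coins. \emph{SODA}. arXiv:1904.09228.

Li, J. and Simchi-Levi, D. (2026). Semiparametric efficiency in sequential experiments: characterization and design via average propensity. arXiv:2606.31190.

Moka, S., Kroese, D. P. and Juneja, S. (2019). Unbiased estimation of the reciprocal mean for non-negative random variables. arXiv:1907.01843.

Morrison, T., Nguyen, M., Chen, J., Baiocchi, M. and Owen, A. B. (2025). Constrained design of a binary instrument in a partially linear model. arXiv:2406.05592.

Oprescu, M., Cho, B. M. and Kallus, N. (2025). Efficient adaptive experimentation with noncompliance. \emph{NeurIPS}. arXiv:2505.17468.

Perchet, V., Rigollet, P., Chassang, S. and Snowberg, E. (2016). Batched bandit problems. \emph{Ann. Statist.}

Wang, L. and Tchetgen Tchetgen, E. (2018). Bounded, efficient and multiply robust estimation of average treatment effects using instrumental variables. \emph{J. R. Stat. Soc. B}.

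\emph{Where curvature matters in adaptive estimation of nested expectations.} arXiv:2612.50848.

Wolfowitz, J. (1947). The efficiency of sequential estimates and Wald's equation for sequential processes. \emph{Ann. Math. Statist.}

Wu, Y. and Yang, P. (2019). Chebyshev polynomials, moment matching, and optimal estimation of the unseen. \emph{Ann. Statist.}

Zelen, M. (1969). Play the winner rule and the controlled clinical trial. \emph{J. Amer. Statist. Assoc.}\par}

\appendix
\section{Proofs}\label{sec:proofs}
The constant $C$ may change from line to line. We often use the following form of
Wald's identities. If $\xi_i$ are uniformly bounded martingale differences and
$\E N<\infty$, then $\sum_{i\le N}\xi_i$ has mean zero and variance
$\E\sum_{i\le N}\E[\xi_i^2\mid\text{past}]$.

\subsection{Proof of Theorem \ref{thm:lower}}
For a group that is never sampled, let $\bar e_k$ be any member of $\cE_k$. Put
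$\bar s_k=s_k(\bar e_k)\ge s_k$.

\emph{A path in one group.} Drop the subscript $k$, and define the bounded functions
\begin{equation}\label{eq:gh}
h=\mu_1(X)-\mu_0(X),\qquad
g=\frac{Z(Y-\tau W-\mu_1(X))}{\bar e(X)}-\frac{(1-Z)(Y-\tau W-\mu_0(X))}{1-\bar e(X)}.
\end{equation}
We have $\E[g\mid X,Z]=0$, and $\E h=0$ by \eqref{eq:iv}. For small $\alpha$,
multiply the law of $X$ by $1+\alpha h$ and the law of $(W,Y)$ given $(X,Z)$ by
$1+\alpha g$.

We check that the tilted law arises from a population without defiers, using the
construction in Kitagawa (2015). Let $F_{zw}(dy)$ denote the measure
$\bbP(Y\in dy,W=w\mid X=x,Z=z)$. Because $P$ is interior, $F_{01}\le(1-a)F_{11}$ and
$F_{10}\le(1-a)F_{00}$. Hence $F_{11}-F_{01}$ and $F_{00}-F_{10}$ remain nonnegative
after tilting if $|\alpha g|\le a/2$. These two measures have equal mass. Assign them
to $Y(1)$ and $Y(0)$ of the compliers, assign $F_{01}$ to the always-takers, and
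assign $F_{10}$ to the never-takers. This gives the required population, and its
compliance rate is $\pi+O(\alpha)>0$.

Under the tilted law, the effect of the nudge on the mean of $Y-\tau W$ is
\[
\E\left[(1+\alpha h)\left(h+\frac{\alpha\sigma_1^2}{\bar e}
+\frac{\alpha\sigma_0^2}{1-\bar e}\right)\right]=\alpha\bar s^2+O(\alpha^2).
\]
By \eqref{eq:iv}, the tilted LATE is therefore a smooth function of $\alpha$ with
derivative $\bar s^2/\pi$ at zero.

\emph{A path in the model.} By linear programming duality, there is $\zeta\in\R^d$
such that
\[
|v_k^\top\zeta|\le\bar s_k/\pi_k\ \text{ for all }k,\qquad
c^\top\zeta=\min_{u\in\cU}\sum_k|u_k|\bar s_k/\pi_k\ge\sqrt{V^*(P)} .
\]
If $\bar s_k=0$, then $v_k^\top\zeta=0$ and we take $\alpha_k(t)=0$. Otherwise, the
inverse function theorem gives a smooth $\alpha_k(t)$ under which the LATE is exactly
$\tau_k+tv_k^\top\zeta$. In both cases $|\alpha_k'(0)|\bar s_k\le1$. The resulting
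law $P^t$ belongs to the model, and its target is $\theta+tc^\top\zeta$.

The score of the stopped experiment at $t=0$ is
$S=\sum_{i\le N}\alpha_{k_i}'(0)(g_i+h_i)$, where $g_i$ and $h_i$ are the values of
\eqref{eq:gh} for subject $i$. Given the past, $g_i+h_i$ has mean zero and second
moment
\[
\E_{k_i}\left[\frac{e_i\sigma_1^2}{\bar e^2}
+\frac{(1-e_i)\sigma_0^2}{(1-\bar e)^2}+h^2\right].
\]
This is affine in $e_i$. Writing $N_k$ for the number of subjects from group $k$, the
definition of $\bar e_k$ gives
\[
\E S^2=\sum_k\E N_k\,\alpha_k'(0)^2\bar s_k^2\le\E N .
\]

\emph{Differentiation.} Let $L_t$ be the likelihood ratio of $P^t$ to $P$ at time
$N$. Let $L_{t,m}$ and $S_m$ be the likelihood ratio and score at time $N\wedge m$.
For fixed $m$, bounded convergence gives $(\sqrt{L_{t,m}}-1)/t\to S_m/2$ in $L^2(P)$.
Each subject contributes Kullback--Leibler divergence at most $Ct^2$, and squared
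Hellinger distance is at most this divergence. Conditioning on the first $m$ steps,
we obtain
\[
\E\bigl(\sqrt{L_t}-\sqrt{L_{t,m}}\bigr)^2\le(1+C|t|)^m\,Ct^2\,\E(N-m)_+ .
\]
Also $\E(S-S_m)^2\le C\,\E(N-m)_+$. Letting $t\to0$ and then $m\to\infty$ shows that
$(\sqrt{L_t}-1)/t\to S/2$ in $L^2(P)$.

By condition 1,
\[
c^\top\zeta=\E\left[\frac{\sqrt{L_t}-1}{t}\cdot(\hat\theta-\theta)(\sqrt{L_t}+1)\right].
\]
The second factor is bounded in $L^2(P)$ by condition 2. It converges almost surely,
and hence weakly, to $2(\hat\theta-\theta)$. Therefore
$c^\top\zeta=\E[S(\hat\theta-\theta)]$, and the Cauchy--Schwarz inequality gives
\eqref{eq:bound}. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:exact}}
Fix a group, and let $\nu$ be the number of pairs used. The pairs $(A_i,B_i)$ are
IID, with $\E B=\pi$ and $\E(A-\tau B)=0$ by \eqref{eq:iv}. Since
$B_i\in\{-1,0,1\}$, the partial sums cannot pass $b$ without hitting it. Optional
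stopping gives $\pi\E(\nu\wedge m)\le b$ for all $m$, so $\E\nu<\infty$. Then
$\sum_{i\le\nu}B_i=b$ and $\E\nu=b/\pi$. It follows that
\[
T-\tau b=\sum_{i\le\nu}(A_i-\tau B_i),
\]
which has mean zero and variance $\Var(A-\tau B)\,b/\pi$. The groups are independent,
so (a) follows.

In (b), the average propensity is $1/2$ and $\Var_k(A-\tau_kB)=2\sigma^2$. Hence
\[
\Var(\hat\theta)=\frac{2\sigma^2}{\lambda}\sum_k\frac{|u_k|}{\pi_k},\qquad
\E N=2\lambda\sum_k\frac{|u_k|}{\pi_k}.
\]
Without covariates, $\mu_1=\mu_0$ and $s_k^2(e)=\sigma^2/(e(1-e))$. Thus
$s_k=2\sigma$, and comparison with \eqref{eq:bound} finishes the proof.
\hfill$\blacksquare$

\subsection{Proofs of Theorem \ref{thm:general} and Corollary \ref{cor:pilot}}
Fix a group, and define $g$ and $h$ by \eqref{eq:gh} with $e$ in place of $\bar e$.
Then
\[
A-\tau B=g+h-(Z-e)\left(\frac{\Delta_1}{e}+\frac{\Delta_0}{1-e}\right).
\]
The three terms have mean zero and are uncorrelated, which proves \eqref{eq:stilde}.

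The gap $G$ never becomes negative. A rounded step, meaning one with $G<\Lambda$,
sends it to zero with conditional probability $(1+\pi/\Lambda)/2\ge1/2$. The expected
number of rounded steps is therefore at most two. Each weight $w_i\le1$ is determined
by the past, and $\E[\tilde B_i\mid\text{past}]=\pi$. With $\nu$ the number of steps,
optional stopping gives $\pi\E\sum_{i\le\nu\wedge m}w_i\le b$ for all $m$. Hence
$\E\sum_{i\le\nu}w_i\le b/\pi$ and $\E\nu\le b/\pi+2$.

At the end $\sum_iw_i\tilde B_i=b$, so
$T-\tau b=\sum_{i\le\nu}w_i(A_i-\tau\tilde B_i)$. The summands are bounded martingale
differences. Their conditional variances are at most $w_i\tilde s^2$ on ordinary
steps. On rounded steps they are at most $w_i\tilde s^2+\Lambda^2$, because
$|\tau|\le1$. Thus $\E T=\tau b$ and $\Var(T)\le\tilde s^2b/\pi+2\Lambda^2$. Summing
over groups and substituting for $b_k$ proves the theorem.

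For the corollary, it suffices to arrange that $\tilde s^2\le s^2+C\sqrt\eta$. Take
$m$ to be the estimated means, so that the last term of \eqref{eq:stilde} is at most
$C\eta^2$. Let $\hat\pi$ be the estimate of $\pi$.

If $\hat\pi>2\sqrt\eta$, divide the estimate of $\pi\tau$ by $\hat\pi$ and clip the
result to $[-1,1]$. This estimates $\tau$ with error at most
$2\eta/\hat\pi\le\sqrt\eta$. The plug-in estimates $\hat\sigma_z^2$ then have $L^1$
error at most $C\sqrt\eta$. Choose $e(x)\in[e_-(x),e_+(x)]$ to minimize
$\hat\sigma_1^2/e+\hat\sigma_0^2/(1-e)$. This gives $s^2(e)\le s^2+C\sqrt\eta$.

Otherwise $\pi\le3\sqrt\eta$. The two nudge statuses give the same $(W,Y)$ unless the
subject is a complier, so $\E|\sigma_1^2-\sigma_0^2|\le C\pi$. Uniformly in
$e\in\cE$, then, $s^2(e)$ is within $C\sqrt\eta$ of
$\E[\sigma_0^2/(e(1-e))+h^2]$. We minimize this last expression by taking $e(x)$ to
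be the permitted value nearest to $1/2$. \hfill$\blacksquare$

\subsection{Proof of the upper bounds in Theorem \ref{thm:stages}}
In this subsection, $A$ and $B$ are again differences within pairs.

\emph{Part (a).} The variable $Y-\tau W$ has range at most two, so
$\Var(A-\tau B)\le2$ at every site. By Theorem~\ref{thm:exact}(a), given the site,
$T$ has mean $\tau$ and variance at most $2/\pi$, and it uses $2/\pi$ subjects on
average. Unconditionally, $T$ has mean $\theta$, variance at most $2M+1$, and
expected cost at most $2M$. Averaging over $\lfloor n/(2M)\rfloor\ge n/(4M)$ sites
proves the claim.

\emph{Notation for part (b).} Here and in Appendix~\ref{ssec:lowerstages}, constants
depend only on $M$, and $n$ is large. Let
\[
\ell=\log n,\qquad \Gamma=n^{1/(2-2^{-r})},\qquad
\delta_j=\Gamma^{-(1-2^{-j})}\quad(0\le j\le r).
\]
The $\delta_j$ decrease from $\delta_0=1$, with $\delta_1\le n^{-1/4}$ and
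$n^{-1/2}\le\delta_r\le n^{-1/3}$. They satisfy
\begin{equation}\label{eq:grid}
\delta_{j-1}/\delta_j^2=\Gamma,\qquad n\delta_r=\Gamma,\qquad
\delta_r^2=n^{-1+1/(2^{r+1}-1)} .
\end{equation}

\emph{Step 1: a multilevel expansion.} Let $I=\lfloor\log_2(1/\delta_r)\rfloor\le\ell$.
At one site, divide a sequence of pairs into blocks of lengths $4,4^2,\dots,4^I$. For
a pair $t$ in block $i$, set $w_t=2^{-i}/\sqrt I$, so that $\sum_tw_t^2=1$. Define
\[
G_0=1,\qquad G_t=G_{t-1}(1-w_tB_t),\qquad
D_i=\sum_{t\in\text{block }i}w_tG_{t-1}A_t .
\]
If block $i$ runs from $t_0+1$ to $t_1$, then
\begin{equation}\label{eq:Di}
D_i=\tau(G_{t_0}-G_{t_1})+\sum_{t=t_0+1}^{t_1}w_tG_{t-1}(A_t-\tau B_t).
\end{equation}
Condition on the site. The last sum is a sum of martingale differences, and
independence of the pairs gives
\[
0\le\E G_t\le\exp\Bigl(-\pi\sum_{t'\le t}w_{t'}\Bigr),\qquad
\E G_t^2\le\exp\Bigl(1-2\pi\sum_{t'\le t}w_{t'}\Bigr).
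\]
The weights in block $i$ sum to $2^i/\sqrt I$, and those before it sum to
$(2^i-2)/\sqrt I$. So \eqref{eq:Di} yields
\begin{equation}\label{eq:Dsite}
\E[D_i^2\mid\text{site}]\le C\exp(-2\pi2^i/\sqrt\ell),\qquad
\Bigl|\tau-\sum_{i\le I}\E[D_i\mid\text{site}]\Bigr|\le\exp(-\pi2^I/\sqrt\ell).
\end{equation}
Average over sites, using $\exp(-y)\le1/y$ and $\E_Q[1/\pi]\le M$. This gives
\begin{equation}\label{eq:Dmean}
\E D_i^2\le C\sqrt\ell\,2^{-i},\qquad
\Bigl|\theta-\sum_{i\le I}\E D_i\Bigr|\le C\sqrt\ell\,\delta_r .
\end{equation}

\emph{Step 2: screening.} We estimate each $\E D_i$ from its own set of $J_i$ sites,
running all levels in parallel. Put $\Gamma_i=2^{i/(1-2^{-r})}\le\Gamma$ and
$\delta_{ij}=\Gamma_i^{-(1-2^{-j})}$. Then $\delta_{ir}=2^{-i}$ and
$\delta_{i,j-1}/\delta_{ij}^2=\Gamma_i$.

In stage $j<r$, take $\lceil\delta_{ij}^{-2}\rceil$ new pairs at each remaining site,
and drop the site if their mean $B$ exceeds $2\ell^2\delta_{ij}$. In stage $r$,
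compute $D_i$ at each remaining site from at most $2\delta_{ir}^{-2}$ new pairs.
Record zero for the dropped sites. Average over the $J_i$ sites, and sum these
averages over $i$ to form $\hat\theta$.

By Hoeffding's inequality, a screening mean differs from $\pi$ by more than
$\ell^2\delta_{ij}$ with probability at most $2\exp(-\ell^4/2)$. By Markov's
inequality, $Q(\pi\le3\ell^2\delta_{ij})\le3M\ell^2\delta_{ij}$. A site thus survives
stage $j$ with probability at most $C\ell^2\delta_{ij}$. Its expected cost is at most
\[
C\ell^2\sum_{j=1}^r\delta_{i,j-1}/\delta_{ij}^2\le C_1\ell^3\Gamma_i .
\]
Take $J_i=\lfloor n/(C_1\ell^4\Gamma_i)\rfloor$. This is positive because
$n/\Gamma_i\ge n^{1/3}$, and it ensures $\E N\le n$.

\emph{Step 3: the error.} A site with $\pi\le\ell^22^{-i}$ is dropped with
probability at most $2r\exp(-\ell^4/2)$. Any other site has
$|\E[D_i\mid\text{site}]|\le C\exp(-\ell^{3/2})$ by \eqref{eq:Dsite}. Screening
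therefore adds at most $1/n$ to the bias in \eqref{eq:Dmean}. Finally,
$2^{-i}\Gamma_i=\Gamma_i^{2^{-r}}\le\Gamma^{2^{-r}}=n\delta_r^2$, and so
\[
\Var(\hat\theta)\le\sum_{i\le I}\frac{\E D_i^2}{J_i}
\le\frac{C\ell^{9/2}}{n}\sum_{i\le I}2^{-i}\Gamma_i\le C\ell^{11/2}\delta_r^2 .
\]
The mean squared error is at most $C\ell^6\delta_r^2$, as required.
\hfill$\blacksquare$

\subsection{A family of binary experiments}\label{ssec:family}
For $\pi\in(0,1]$ and $\tau\in[-1,1]$, define a law $P_{\pi,\tau}$ without
covariates. A subject is a complier with probability $\pi$, and is otherwise equally
likely to be an always-taker or a never-taker. Noncompliers have
$Y(0)=Y(1)\sim\mathrm{Bern}(1/2)$. A complier has $(Y(0),Y(1))=(0,1)$ with
probability $(1+\tau)/2$, and $(1,0)$ otherwise. The LATE is $\tau$.

Given $Z$, observing $(W,Y)$ is the same as observing
$O=\bigl((2Z-1)(2W-1),\,(2Z-1)(2Y-1)\bigr)$. For either value of $Z$, the density of
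$O$ with respect to the uniform law on $\{-1,1\}^2$ is
\begin{equation}\label{eq:density}
1+\pi\phi_\tau(o),\qquad \phi_\tau(o)=o_1+\tau(1+o_1)o_2\in[-1,3].
\end{equation}
Under the uniform law, $\phi_\tau$ has mean zero and second moment at most three. In
this family the nudge assignments do not matter. Each site carries an IID stream of
$O$'s, and a design only decides how far to read each stream.

In particular, if $K=1$ and $N$ is bounded, then $\E\hat\theta$ is a polynomial in
$(\pi,\pi\tau)$. Its limit as $\pi\to0$ does not depend on $\tau$, so $\hat\theta$
cannot be unbiased.

\subsection{Proof of the lower bound in Theorem \ref{thm:stages}}\label{ssec:lowerstages}
We construct two populations that differ only at a few very weak sites. They cannot
be told apart unless one such site is sampled deeply, and decoy sites prevent an
$r$-stage design from finding one.

\emph{Step 1: two populations.} Let $L=\lceil\ell\rceil$. Let $q$ be the Chebyshev
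polynomial of degree $L$, rescaled to the interval $[L^{-2},1]$, and let
$y_0<\dots<y_L$ be the points of that interval where it equals $\pm1$. Let $a_l$ be
the value at zero of the $l$th Lagrange basis polynomial for these points. Then
\begin{equation}\label{eq:moments}
\sum_la_l=1,\qquad\sum_la_ly_l^k=0\quad(1\le k\le L).
\end{equation}
Both $a_l$ and $q(y_l)$ alternate in sign, so
\[
\|a\|:=\sum_l|a_l|=|q(0)|\le\left(\frac{L+1}{L-1}\right)^L\le9 .
\]
Let $c_1\in(0,1)$ be a small absolute constant, chosen in Step 3, and put
$p=c_1\delta_r/(60\ell^3)$. Under $Q_\pm$, a site has one of the following types.
\begin{enumerate}
\item For $0\le l\le L$, with probability $p|a_l|/\|a\|$ it is \emph{weak of kind
$l$}, with law $P_{\delta_ry_l,\,\pm\operatorname{sign}(a_l)}$.
\item For $1\le j<r$, with probability $\delta_j/r$ it is a \emph{$j$-decoy}, with law
$P_{\delta_j,0}$.
\item Otherwise it has law $P_{1,0}$.
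\end{enumerate}
We have $\E[1/\pi]\le pL^2/\delta_r+1+1\le3$, so $Q_\pm\in\mathcal Q_M$. The targets
are $\pm p/\|a\|$, of absolute value at least $p/9$.

Define depths $m_0=0$ and $m_j=\lfloor c_1/(\ell\delta_j^2)\rfloor$ for $1\le j\le r$.
For large $n$, we have $m_j\ge c_1/(2\ell\delta_j^2)$ when $j\geq1$.

\emph{Step 2: shallow samples do not distinguish the populations.} Consider the first
$m=m_r$ observations at a site, given only that it is weak. By \eqref{eq:density},
their densities under $Q_+$ and $Q_-$ differ by $(H_1-H_{-1})/\|a\|$, where
\[
H_\tau=\sum_la_l\prod_{t=1}^m\bigl(1+\delta_ry_l\phi_\tau(o_t)\bigr).
\]
Expand the product. By \eqref{eq:moments}, the constant term is one and the terms of
degrees $1$ through $L$ vanish. Products over distinct subsets of observations are
orthogonal under the uniform law. Hence, under that law,
\[
\frac{\E(H_\tau-1)^2}{\|a\|^2}\le\sum_{k>L}\binom mk(3\delta_r^2)^k
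\le\sum_{k>L}(3/\ell)^k\le n^{-4}.
\]
The two laws are therefore within $n^{-2}$ in total variation.

\emph{Step 3: weak sites resemble decoys.} Work under $Q_+$. Call a weak site
\emph{exceptional} if, for some $1\le j<r$ and $t\le m_j$, the likelihood ratio of its
true law to the $j$-decoy law exceeds $3$ after $t$ observations. Both laws have
compliance at most $\delta_j\le n^{-1/4}$. By \eqref{eq:density}, each increment of
the log likelihood ratio has absolute value at most $C\delta_j$ and mean at most
$C\delta_j^2$, for an absolute constant $C$. The total drift over $m_j$ steps is at
most $C/\ell<\log3-1$. By the maximal form of Hoeffding's inequality, the centered
sum exceeds one within $m_j$ steps with probability at most $\exp(-\ell/(Cc_1))$.
Choose $c_1$ to make this at most $n^{-3}$. A weak site is then exceptional with
probability at most $rn^{-3}$.

\emph{Step 4: weak sites are rarely sampled deeply.} Fix an $r$-stage design with
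$\E N\le n$ under $Q_+$. Say that a site \emph{jumps} in stage $j$ if it has at most
$m_{j-1}$ observations before that stage and more than $m_j$ after it. Any site that
ends with more than $m_r$ observations must jump in some stage. To see this, take the
first $j$ such that it has more than $m_j$ observations after stage $j$.

The set of sites that jump in stage $j$ is determined by the history before that
stage, including the auxiliary randomness. Its size is at most $N/m_j$. Given that
history, the posterior probability of a site's type is proportional to its prior
probability times the likelihood of the observations read there. This holds because
the sites are independent and the design depends only on observed data.

Let $j\ge2$, and consider a site with at most $m_{j-1}$ observations. If it is weak
of kind $l$ and not exceptional, then the current likelihood ratio of kind $l$ to the
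$(j-1)$-decoy is at most $3$. Whenever that ratio is at most $3$, the posterior
probability of kind $l$ is at most
\[
\frac{3p|a_l|/\|a\|}{\delta_{j-1}/r}.
\]
Summing over $l$, the conditional probability that the site is weak and not
exceptional is at most $3pr/\delta_{j-1}$. The same bound holds for $j=1$, where that
probability is at most $p$. By \eqref{eq:grid} and $r\le\ell$, the expected number of
weak, nonexceptional sites that ever jump is at most
\[
\sum_{j=1}^r\frac{n}{m_j}\cdot\frac{3pr}{\delta_{j-1}}
\le\frac{6\ell r^2pn}{c_1\Gamma}
=\frac{6\ell r^2p}{c_1\delta_r}\le\frac1{10}.
\]

\emph{Step 5: coupling.} Since the sites are IID, we may assume that the design opens
them in order. Couple $Q_+$ and $Q_-$ so that the same sites are weak, all other
sites have identical streams, and the auxiliary randomness is shared. By Step 2, we
can make the first $m_r$ observations at each weak site agree, except with
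probability $n^{-2}$. The two runs give the same $\hat\theta$ unless one of the
following occurs:
\begin{enumerate}
\item The run under $Q_+$ has $N>20n$.
\item One of the first $20n$ sites is exceptional, or its first $m_r$ observations
fail to agree.
\item A weak, nonexceptional site jumps in the run under $Q_+$.
\end{enumerate}
These events have total probability at most
$1/20+20n(n^{-2}+rn^{-3})+1/10\le1/2$. When the runs agree, the common estimate is at
least $p/9$ away from one of the two targets. The larger of the two mean squared
errors is therefore at least
\[
\frac14\left(\frac p9\right)^2\ge\frac{\delta_r^2}{C\ell^6}.
\]
By \eqref{eq:grid}, this is the claimed lower bound. \hfill$\blacksquare$

\end{document}
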